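\documentclass[aps, pra, reprint]{revtex4-2}

\usepackage{amsmath, amssymb, amsthm, thmtools, thm-restate, hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Proposition, sibling=theorem]{proposition}
\declaretheorem[name=Corollary, sibling=theorem]{corollary}
\declaretheorem[name=Definition, style=definition]{definition}
\declaretheorem[name=Remark, style=remark, numbered=no]{remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathrm{Z}_\mathrm{Ising}}
\newcommand{\W}{\mathrm{W}}

\begin{document}

\title{A Sharp Threshold for Approximating Complex-Valued Ising Models on Bounded Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large the complex interactions $\omega_e$ and external fields $\upsilon_v$ of an Ising model may be before its partition function becomes hard to approximate on graphs of maximum degree $\Delta$. For every $\Delta\geq3$ and every bound $\abs{\tanh\upsilon_v}\leq s$ on the fields, we give an explicit threshold $r_\Delta(s)$ for $\abs{\tanh\omega_e}$. Below the threshold, the partition function has no zeros and admits a deterministic fully polynomial-time approximation scheme. Above it, zeros occur and approximation is \textsc{\#P}-hard. Without a field the threshold is exactly $1/(\Delta-1)$. The zero-free region comes from an edge-deletion argument which shows that the tree recursion controls every graph, whatever the phases of the parameters. Finally, we show that $\arctan(1/(\Delta-1))$ is the critical gate angle for approximating amplitudes of commuting quantum circuits in the limit of weak single-qubit rotations.
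\end{abstract}

\maketitle

\section{Introduction}
\label{section:Introduction}

Ising model partition functions with complex parameters connect phase transitions, approximate counting, and quantum computation. They encode the amplitudes of quantum circuits~\cite{de2011quantum} and are in general \textsc{\#P}-hard to approximate~\cite{goldberg2017complexity}. Mann and Bremner~\cite{mann2019approximation} showed that, on graphs of maximum degree $\Delta$, the partition function is non-zero and can be approximated in polynomial time when all interactions and external fields are small; for large $\Delta$ their bound is about $0.56/\Delta$. They observed that this bound is not sharp and asked for one that is.

We obtain a sharp bound for every degree and every field strength. Suppose that the interactions satisfy $\abs{\tanh\omega_e}\leq r$ and the fields satisfy $\abs{\tanh\upsilon_v}\leq s$. We give an explicit function $r_\Delta(s)$ such that, for $r<r_\Delta(s)$, the partition function is non-zero and has a deterministic approximation scheme (Theorem~\ref{theorem:Algorithm}), while, for $r>r_\Delta(s)$, it has zeros and is \textsc{\#P}-hard to approximate (Theorem~\ref{theorem:Hardness}). Our region strictly contains that of Ref.~\cite{mann2019approximation} for every $\Delta\geq3$, and it replaces the constant $0.56$ by the optimal constant $1$ (Corollary~\ref{corollary:CommonBound}).

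As in Ref.~\cite{mann2019approximation}, the algorithm is Barvinok's interpolation method~\cite{barvinok2016combinatorics}, made efficient by the technique of Patel and Regts~\cite{patel2017deterministic}. The new ingredient is the zero-free region. On a tree, the magnetisation of a vertex can be bounded by a simple recursion. On a general graph this recursion fails, because the endpoints of a deleted edge remain correlated. We observe that deleting an edge leaves room for an additional field at either endpoint. Varying this field shows that a large correlation forces both magnetisations to be small, and the gain exactly pays for the loss. The bound for trees therefore holds on all graphs (Theorem~\ref{theorem:Criterion}). Controlling a two-spin coefficient through fields at the two spins is in the spirit of the contraction method of Asano~\cite{asano1970theorems} and Ruelle~\cite{ruelle1971extension}. The conclusion is an Ising analogue of the tree bound of Shearer~\cite{shearer1985problem} and Scott and Sokal~\cite{scott2005repulsive} for the independence polynomial.

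The closest previous results concern the model without a field. Galanis, Goldberg, and Herrera-Poyatos~\cite{galanis2022complexity} used the tree of self-avoiding walks to exclude zeros when $\abs{\tanh\omega}\leq\tan\frac{\pi}{4(\Delta-1)}$. Patel, Regts, and Stam~\cite{patel2024near} used a polymer method to reach the radius
\begin{align}
    \frac{1}{\Delta-1}\left(1-\frac{1}{\sqrt{2(\Delta-1)}}\right)^2, \notag
\end{align}
which is better for large $\Delta$, and they approached $1/(\Delta-1)$ for graphs of large girth. The case $s=0$ of our result gives the radius $1/(\Delta-1)$ for all graphs. For example, when $\Delta=3$ the radius increases from $\sqrt{2}-1$ to $1/2$. Regions of a different shape, concentrated near the real axis, were found by Liu, Sinclair, and Srivastava~\cite{liu2019fisher} and, with external fields, by Barvinok and Barvinok~\cite{barvinok2021more}.

The curve $r=r_\Delta(s)$ is known from a special case. For a uniform real ferromagnetic interaction and a uniform imaginary field, it is the edge of the Lee-Yang zeros of the Cayley tree~\cite{chio2019limiting}. Peters and Regts~\cite{peters2020location} proved that, in this case, it is also the edge for all graphs of maximum degree $\Delta$, and Buys, Galanis, Patel, and Regts~\cite{buys2022lee} proved \textsc{\#P}-hardness for a dense set of fields beyond it. Our result says that no choice of complex, non-uniform parameters of the same moduli produces an earlier zero. For $s>0$, Theorem~\ref{theorem:Hardness} can also be deduced from Refs.~\cite{peters2020location, buys2022lee}; we give a short direct proof.

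Without a field, \textsc{\#P}-hardness is known for non-real algebraic $\tanh\omega\neq\pm i$ of modulus greater than $1/\sqrt{\Delta-1}$~\cite{galanis2022complexity}. Mann and Minko~\cite{mann2024algorithmic} proved it on multigraphs for imaginary interactions bounded by $3\pi/(5(\Delta-2))$. For real $\tanh\omega<-1/(\Delta-1)$, there is no randomised approximation scheme unless $\textsc{RP}=\textsc{NP}$~\cite{sly2014counting, galanis2016inapproximability}. We show that zeros and \textsc{\#P}-hard points both accumulate at $\tanh\omega=\pm1/(\Delta-1)$ (Proposition~\ref{proposition:ZeroField}).

Our last result concerns Instantaneous Quantum Polynomial-time (IQP) circuits~\cite{shepherd2009temporally}. We enlarge the range of gate angles for which the amplitude studied in Ref.~\cite{mann2019approximation} can be approximated (Corollary~\ref{corollary:IQP}). We also prove that the problem is \textsc{\#P}-hard once the two-qubit angles may exceed $\arctan(1/(\Delta-1))$, however small the positive bound on the single-qubit angles (Theorem~\ref{theorem:IQPHardness}). The two results meet as that bound tends to zero.

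The remaining sections are arranged in the following way. Section~\ref{section:Normalised} gives a zero-freeness criterion for arbitrary weighted graphs. Section~\ref{section:Ising} derives the threshold for bounded degree graphs, and Section~\ref{section:Quantum} treats quantum circuits. Section~\ref{section:Conclusion} lists some questions that we leave open. The longer proofs are in the appendices.

\section{Normalised Partition Functions}
\label{section:Normalised}

All graphs are finite and, unless stated otherwise, simple. We shall work with a multi-affine form of the partition function.
\begin{definition}[Normalised partition function]
    For a graph $G=(V,E)$ with complex edge activities $x=\{x_e\}_{e\in E}$ and complex vertex activities $y=\{y_v\}_{v\in V}$, set
    \begin{align}
        w_G(\sigma) := \prod_{\{u,v\}\in E}(1+x_{\{u,v\}}\sigma_u\sigma_v)\prod_{v\in V}(1+y_v\sigma_v). \notag
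    \end{align}
    The normalised partition function is
    \begin{align}
        \W(G;x,y) := 2^{-\abs{V}}\sum_{\sigma\in\{-1,+1\}^V}w_G(\sigma). \notag
    \end{align}
\end{definition}
We write $\W(G)$ when the activities are understood. If $\W(G)\neq0$, we write $\avg{f}_G:=\sum_\sigma f(\sigma)w_G(\sigma)/\sum_\sigma w_G(\sigma)$ and call $\avg{\sigma_v}_G$ the \emph{magnetisation} of $v$. Expanding the product over edges gives the high-temperature expansion
\begin{align}
    \W(G;x,y) = \sum_{F\subseteq E}\prod_{e\in F}x_e\prod_{v\in\partial F}y_v, \label{equation:Expansion}
\end{align}
where $\partial F$ is the set of vertices of odd degree in $F$.

Our criterion involves only the moduli of the activities. It assigns an angle to the field at each vertex and to the influence of each vertex on each of its neighbours.
\begin{definition}[Angle certificate]
    An angle certificate for $(G,x,y)$ consists of a number $\phi_v>0$ for each vertex $v$ and a number $\alpha_{uv}>0$ for each ordered pair $(u,v)$ of adjacent vertices, such that
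    \begin{gather}
        \gamma_v := \phi_v+\sum_{u\sim v}\alpha_{uv} < \frac{\pi}{2}, \qquad \abs{y_v} \leq \tan\phi_v, \label{equation:VertexCondition} \\
        \abs{x_{\{u,v\}}}\tan(\gamma_u-\alpha_{vu}) < \tan\alpha_{uv}, \label{equation:EdgeCondition}
    \end{gather}
    for all such $v$ and $(u,v)$.
\end{definition}

\begin{restatable}{theorem}{Criterion}
    \label{theorem:Criterion}
    If $(G,x,y)$ has an angle certificate, then $\W(G;x,y)\neq0$ and $\abs{\avg{\sigma_v}_G}\leq\tan\gamma_v$ for every vertex $v$.
\end{restatable}
The proof is in Appendix~\ref{section:ProofCriterion}. It rests on the following inequality, in which $a$ and $b$ stand for the magnetisations of the endpoints of a deleted edge and $c$ for the mean of the product of their spins.
\begin{lemma}
    \label{lemma:Edge}
    Let $A,B,\rho>0$ satisfy $\rho AB<1$, and let $a,b,c\in\mathbb{C}$ satisfy
    \begin{align}
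        \abs{a+cz} &\leq A\abs{1+bz} \quad \text{whenever } \abs{z}\leq\rho A, \notag \\
        \abs{b+cz} &\leq B\abs{1+az} \quad \text{whenever } \abs{z}\leq\rho B. \notag
    \end{align}
    Then, for every complex $x$ with $\abs{x}<\rho$, we have $1+xc\neq0$ and
    \begin{align}
        \left|\frac{a+xb}{1+xc}\right| \leq \frac{A+\rho B}{1-\rho AB}. \notag
    \end{align}
\end{lemma}
\begin{proof}
    Put $p=\abs{a}/A$, $q=\abs{b}/B$, and $t=\rho AB$. In the first hypothesis, take $\abs{z}=\rho A$ and choose the argument of $z$ so that $\abs{a+cz}=\abs{a}+\abs{cz}$. Dividing by $A$ gives $p+\rho\abs{c}\leq1+tq$. In the same way, the second hypothesis gives $q+\rho\abs{c}\leq1+tp$. With $\mu=\max(p,q)$, one of these two inequalities yields
    \begin{align}
        1-\rho\abs{c} \geq \mu(1-t) \geq 0. \notag
    \end{align}
    Since $\abs{x}<\rho$, it follows that $\abs{xc}<1$ and $\abs{1+xc}\geq\mu(1-t)$. As $\abs{a+xb}\leq\mu(A+\rho B)$, the claim follows.
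\end{proof}

Without a field, the criterion gives a spectral condition.
\begin{definition}[$N_G$]
    The weighted non-backtracking matrix $N_G$ is indexed by ordered pairs of adjacent vertices. Its entry in row $(u,v)$ and column $(w,u)$ is $\abs{x_{\{u,v\}}}$ when $w\neq v$, and all other entries are zero.
\end{definition}
\begin{corollary}
    \label{corollary:NonBacktracking}
    If $N_G$ has spectral radius less than one, then $\W(G;x,0)\neq0$.
\end{corollary}
\begin{proof}
    The vector $h=\sum_{k\geq0}N_G^k\mathbf{1}$ is positive and satisfies $N_Gh=h-\mathbf{1}$. Take $\alpha_{uv}=\epsilon h_{(u,v)}$ and $\phi_v=\epsilon^2$. The right side of~\eqref{equation:EdgeCondition} exceeds the left side by $\epsilon+O(\epsilon^2)$, so this is an angle certificate for small $\epsilon>0$.
\end{proof}
The same spectral condition was used by Saade, Krzakala, and Zdeborov\'a~\cite{saade2017spectral} to bound the partition function of real ferromagnets.

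We next pass from zeros to algorithms. By an \emph{approximation scheme} for a quantity $Z$ we mean a deterministic algorithm that, given an instance and $0<\epsilon<1$, returns $e^\zeta Z$ for some $\abs{\zeta}\leq\epsilon$ in time polynomial in $1/\epsilon$ and the size of the instance. Instances are specified by their activities, which we take to lie in an arbitrary fixed number field.
\begin{restatable}[Barvinok~\cite{barvinok2016combinatorics}; Patel and Regts~\cite{patel2017deterministic}]{lemma}{Interpolation}
    \label{lemma:Interpolation}
    Fix $\Delta\in\mathbb{Z}^+$ and $R>1$. Then $\W(G;x,y)$ has an approximation scheme on the instances of maximum degree at most $\Delta$ for which $\W(G;zx,y)\neq0$ whenever $\abs{z}<R$.
\end{restatable}
Appendix~\ref{section:ProofInterpolation} contains a proof in the form that we need.

\section{Ising Model Partition Functions}
\label{section:Ising}

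From now on $\Delta\geq3$ is an integer and $d:=\Delta-1$.
\begin{definition}[Ising model partition function]
    For a graph $G=(V,E)$ with complex interactions $\Omega=\{\omega_e\}_{e\in E}$ and complex external fields $\Upsilon=\{\upsilon_v\}_{v\in V}$, the partition function $\Z(G;\Omega,\Upsilon)$ is
    \begin{align}
        \sum_{\sigma\in\{-1,+1\}^V}\exp\Bigg(\sum_{\{u,v\}\in E}\omega_{\{u,v\}}\sigma_u\sigma_v+\sum_{v\in V}\upsilon_v\sigma_v\Bigg). \notag
    \end{align}
\end{definition}
When the activities $x_e=\tanh\omega_e$ and $y_v=\tanh\upsilon_v$ are finite, we have
\begin{align}
    \Z = 2^{\abs{V}}\,\W(G;x,y)\prod_{e\in E}\cosh\omega_e\prod_{v\in V}\cosh\upsilon_v. \notag
\end{align}
The factor relating $\Z$ to $\W$ is explicit and non-zero, so the two have the same zeros and the same complexity of approximation.
\begin{definition}[$\mathcal{D}_G(r,s)$]
    For $r>0$ and $s\geq0$, let $\mathcal{D}_G(r,s)$ be the set of all $(\Omega,\Upsilon)$ with $\abs{\tanh\omega_e}\leq r$ on every edge and $\abs{\tanh\upsilon_v}\leq s$ on every vertex.
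\end{definition}
\begin{definition}[$r_\Delta(s)$]
    For $s\geq0$ and $\phi=\arctan s$, the threshold is
    \begin{align}
        r_\Delta(s) := \sup_{0<\alpha<\frac{1}{d}\left(\frac{\pi}{2}-\phi\right)}\frac{\tan\alpha}{\tan(\phi+d\alpha)}. \notag
    \end{align}
\end{definition}
\begin{remark}
    The function $r_\Delta$ is positive and non-increasing. Since $\tan(d\alpha)>d\tan\alpha$, letting $\alpha\to0$ gives $r_\Delta(0)=1/d$, and $r_\Delta(s)\to1/d$ as $s\to0$. There is also a closed form for the region below the threshold. Substituting $M=\tan(\phi+d\alpha)$ shows that $r<r_\Delta(s)$ if and only if
    \begin{align}
        \arctan s < \arctan M-d\arctan(rM) \notag
    \end{align}
    for some $M>0$. For $r<1/d$, the right side is largest at $M^2=(1-dr)/(r(d-r))$.
\end{remark}

Our main result consists of the next two theorems.
\begin{theorem}
    \label{theorem:Algorithm}
    Fix $\Delta\geq3$, $s\geq0$, and $0<r<r_\Delta(s)$. On graphs $G$ of maximum degree at most $\Delta$ with $(\Omega,\Upsilon)\in\mathcal{D}_G(r,s)$, the partition function $\Z(G;\Omega,\Upsilon)$ is non-zero and has an approximation scheme.
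\end{theorem}
\begin{proof}
    We first find $\phi,\alpha>0$ with
    \begin{align}
        s\leq\tan\phi, \quad \phi+\Delta\alpha<\frac{\pi}{2}, \quad r\tan(\phi+d\alpha)<\tan\alpha. \notag
    \end{align}
    If $s=0$, then $rd<1$, and it is enough to take $\alpha$ small and then $\phi$ smaller still. If $s>0$, take $\phi=\arctan s$. The ratio defining $r_\Delta(s)$ tends to zero at both ends of its interval, so it has an interior maximiser $\alpha$. This satisfies the third inequality. Put $\gamma=\phi+d\alpha$. The logarithmic derivative of the ratio vanishes at $\alpha$, which gives $\sin2\gamma=d\sin2\alpha$. Hence
    \begin{align}
        2\cos(\gamma+\alpha)\sin(\gamma-\alpha) = \sin2\gamma-\sin2\alpha > 0. \notag
    \end{align}
    As $0<\alpha<\gamma<\pi/2$, this forces $\gamma+\alpha<\pi/2$, which is the second inequality.

    Now $\phi_v=\phi$ and $\alpha_{uv}=\alpha$ form an angle certificate for every instance, and so $\W\neq0$ by Theorem~\ref{theorem:Criterion}. Applying this conclusion to a fixed $r'$ with $r<r'<r_\Delta(s)$ verifies the hypothesis of Lemma~\ref{lemma:Interpolation} with $R=r'/r$.
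\end{proof}

We call a quantity \emph{\textsc{\#P}-hard to approximate} if it is \textsc{\#P}-hard to approximate its modulus within any fixed factor, where any answer is accepted when the quantity is zero.
\begin{restatable}{theorem}{Hardness}
    \label{theorem:Hardness}
    Fix $\Delta\geq3$, $s\geq0$, and $r>r_\Delta(s)$. On graphs $G$ of maximum degree at most $\Delta$ with $(\Omega,\Upsilon)\in\mathcal{D}_G(r,s)$, the partition function $\Z(G;\Omega,\Upsilon)$ vanishes on some instance and is \textsc{\#P}-hard to approximate.
\end{restatable}
Theorem~\ref{theorem:Hardness} is proved in Appendix~\ref{section:ProofHardness}. The case $s=0$ needs a separate argument, because every tree has $\W=1$ when there is no field. In that case we prove a stronger statement, in which all edges have the same activity.
\begin{restatable}{proposition}{ZeroField}
    \label{proposition:ZeroField}
    Fix $\Delta\geq3$ and consider graphs of maximum degree at most $\Delta$ with no field and a common edge activity. Every complex neighbourhood of $1/d$, and every complex neighbourhood of $-1/d$, contains an activity at which $\W(G)=0$ for some $G$, and an activity in $\mathbb{Q}(i)$ at which $\W$ is \textsc{\#P}-hard to approximate.
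\end{restatable}
The proof is in Appendix~\ref{section:ProofZeroField}. Bencs et al.~\cite{bencs2026zeros} have noted, by a free energy argument, that no open set containing a real interval from the origin to beyond the uniqueness threshold can be zero-free. Together with Theorem~\ref{theorem:Algorithm}, this gives another route to the statement about zeros.

To compare with Ref.~\cite{mann2019approximation}, we impose a single bound on both the interactions and the fields.
\begin{definition}[$\theta_\Delta$]
    Let $\theta_\Delta$ be the supremum of all $\theta\in(0,\pi/2)$ such that $\tan\theta<r_\Delta(\tan\theta)$.
\end{definition}
\begin{corollary}
    \label{corollary:CommonBound}
    Fix $\Delta\geq3$ and $0<\theta<\theta_\Delta$. On graphs of maximum degree at most $\Delta$ with all $\abs{\omega_e}\leq\theta$ and all $\abs{\upsilon_v}\leq\theta$, the partition function is non-zero and has an approximation scheme. Moreover,
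    \begin{align}
        \theta_\Delta \geq \frac{\pi}{4\Delta} \quad\text{and}\quad \theta_\Delta = \frac{1+O(\Delta^{-2/3})}{\Delta}. \notag
    \end{align}
\end{corollary}
\begin{proof}
    Comparing power series gives $\abs{\tanh z}\leq\tan\abs{z}$ for $\abs{z}<\pi/2$, so Theorem~\ref{theorem:Algorithm} applies with $r=s=\tan\theta$. If $\theta<\pi/(4\Delta)$, the choice $\alpha=\theta$ gives $r_\Delta(\tan\theta)\geq\tan\theta/\tan(\Delta\theta)>\tan\theta$. If $\theta\leq1/d$ and $d$ is large, the choice $\alpha=d^{-4/3}$ gives
    \begin{align}
        r_\Delta(\tan\theta) \geq \frac{d^{-4/3}}{\tan(d^{-1/3}+d^{-1})} = \frac{1-O(d^{-2/3})}{d}. \notag
    \end{align}
    Finally, $\theta_\Delta\leq r_\Delta(0)=1/d$.
\end{proof}

Mann and Bremner require $\abs{1-e^{\pm\omega_e}}\leq\delta$ and $\abs{1-e^{\pm\upsilon_v}}\leq\delta$, where
\begin{align}
    \delta < \max_{0<u<\pi/3}\sin\left(\frac{u}{\Delta+1}\right)\cos u < \frac{2}{3(\Delta+1)}. \notag
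\end{align}
Up to multiples of $2\pi i$, such weights have modulus at most $-\log(1-\delta)\leq\delta/(1-\delta)<\pi/(4\Delta)$. Their region is therefore strictly contained in ours for every $\Delta\geq3$. In terms of their parameter, Corollary~\ref{corollary:CommonBound} gives an algorithm whenever $-\log(1-\delta)<\theta_\Delta$, and Theorem~\ref{theorem:IQPHardness} below gives hardness whenever $\delta\geq1/d$. The transition in $\delta$ thus occurs at $(1+O(\Delta^{-2/3}))/\Delta$.

\section{Quantum Simulation}
\label{section:Quantum}

We now turn to the IQP circuits whose one-qubit and two-qubit gates are indexed by the vertices and edges of a graph.
\begin{definition}[$\psi_G$]
    For a graph $G=(V,E)$ with real angles $\{\omega_e\}_{e\in E}$ and $\{\upsilon_v\}_{v\in V}$, let
    \begin{align}
        U_G := \exp\Bigg(i\sum_{\{u,v\}\in E}\omega_{\{u,v\}}X_uX_v+i\sum_{v\in V}\upsilon_vX_v\Bigg), \notag
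    \end{align}
    where $X_v$ is the Pauli-X operator on qubit $v$, and let $\psi_G:=\langle0^{\abs{V}}|U_G|0^{\abs{V}}\rangle$.
\end{definition}
Evaluating the amplitude in the Pauli-X eigenbasis gives $\psi_G=2^{-\abs{V}}\Z(G;i\Omega,i\Upsilon)$~\cite{mann2019approximation}. The activities are $x_e=i\tan\omega_e$ and $y_v=i\tan\upsilon_v$, so Theorem~\ref{theorem:Algorithm} has the following immediate consequence.
\begin{corollary}
    \label{corollary:IQP}
    Fix $\Delta\geq3$, $0<\theta<\pi/2$, and $0\leq\eta<\pi/2$ with $\tan\theta<r_\Delta(\tan\eta)$. On graphs of maximum degree at most $\Delta$ with all $\abs{\omega_e}\leq\theta$ and all $\abs{\upsilon_v}\leq\eta$, the amplitude $\psi_G$ is non-zero and has an approximation scheme.
\end{corollary}
Theorem~\ref{theorem:Hardness} does not supply a converse, since its hard instances need not come from unitary gates. The next theorem does so when $\eta$ is small.
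\begin{restatable}{theorem}{IQPHardness}
    \label{theorem:IQPHardness}
    Fix $\Delta\geq3$, $\theta>\arctan(1/d)$, and $\eta>0$. On graphs of maximum degree at most $\Delta$ with all $\abs{\omega_e}\leq\theta$ and all $\abs{\upsilon_v}\leq\eta$, the amplitude $\psi_G$ is \textsc{\#P}-hard to approximate.
\end{restatable}
We give the proof in Appendix~\ref{section:ProofIQP}. The angle $\arctan(1/d)$ is therefore critical in the following sense: below it the problem is tractable for some $\eta>0$, and above it the problem is \textsc{\#P}-hard for every $\eta>0$. When $\eta=\theta$, the transition lies between $\theta_\Delta$ and $\arctan(1/d)$, and the ratio of these angles tends to one as $\Delta$ grows.

\section{Conclusion \& Outlook}
\label{section:Conclusion}

For every maximum degree $\Delta\geq3$, we have found the largest polydiscs of activities, centred at the origin, on which the Ising model partition function has no zeros. We have shown that their boundary also separates efficient approximation from \textsc{\#P}-hardness, and we have located the corresponding transition for IQP amplitudes with weak single-qubit rotations.

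Our results leave three cases undecided. The first is the complexity at $r=r_\Delta(s)$. The second is the exact transition for IQP amplitudes at a fixed $\eta>0$, where the restriction to imaginary activities may permit larger angles than Corollary~\ref{corollary:IQP} does. The third is the case $\eta=0$, to which Theorem~\ref{theorem:IQPHardness} does not apply. In particular, we do not answer the question of Patel, Regts, and Stam~\cite{patel2024near} of whether the zero-field disc is optimal in the imaginary direction. It would also be interesting to find a version of Lemma~\ref{lemma:Edge} for spins with more than two states or for non-commuting interactions.

\onecolumngrid

\appendix

\section{Proof of Theorem~\ref*{theorem:Criterion}}
\label{section:ProofCriterion}

\Criterion*
\begin{proof}
    We use induction on the number of edges. If there are no edges, then $\W(G)=1$. Whenever $\W(G)\neq0$, an isolated vertex $v$ has magnetisation $y_v$, which obeys the stated bound. It is therefore enough to take an arbitrary edge $e=\{u,v\}$ and prove that $\W(G)\neq0$ and $\abs{\avg{\sigma_v}_G}\leq\tan\gamma_v$.

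    Define the positive numbers
    \begin{align}
        A := \tan(\gamma_v-\alpha_{uv}) \quad\text{and}\quad B := \tan(\gamma_u-\alpha_{vu}). \notag
    \end{align}
    By~\eqref{equation:EdgeCondition}, applied to both orientations of $e$, there is a $\rho>\abs{x_e}$ with $\rho A\leq\tan\alpha_{vu}$ and $\rho B\leq\tan\alpha_{uv}$. Since $\gamma_v<\pi/2$, we have $\rho AB\leq\tan(\gamma_v-\alpha_{uv})\tan\alpha_{uv}<1$.

    Let $H$ be obtained from $G$ by deleting $e$. Discarding $\alpha_{uv}$ and $\alpha_{vu}$ lowers $\gamma_v$ to $\gamma_v-\alpha_{uv}$ and $\gamma_u$ to $\gamma_u-\alpha_{vu}$, which preserves~\eqref{equation:VertexCondition} and~\eqref{equation:EdgeCondition}. By induction, $\W(H)\neq0$, and we may define
    \begin{align}
        a := \avg{\sigma_v}_H, \qquad b := \avg{\sigma_u}_H, \qquad c := \avg{\sigma_u\sigma_v}_H. \notag
    \end{align}

    Now let $\abs{z}\leq\rho A\leq\tan\alpha_{vu}$. As $\phi_u+\alpha_{vu}<\pi/2$, we have $\abs{y_uz}<1$, and
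    \begin{align}
        (1+y_u\sigma_u)(1+z\sigma_u) = (1+y_uz)(1+y_u'\sigma_u), \qquad y_u' := \frac{y_u+z}{1+y_uz}, \qquad \abs{y_u'} \leq \tan(\phi_u+\alpha_{vu}). \notag
    \end{align}
    In $H$, replace $y_u$ by $y_u'$ and $\phi_u$ by $\phi_u+\alpha_{vu}$. The total angle at $u$ returns to $\gamma_u$, while the total angle at $v$ remains $\gamma_v-\alpha_{uv}$. No total angle exceeds its value in $G$, so we again have an angle certificate. The modified instance has normalised partition function $\W(H)(1+bz)/(1+y_uz)$, which is non-zero by induction, and its magnetisation at $v$ is $(a+cz)/(1+bz)$. The induction hypothesis therefore gives
    \begin{align}
        \abs{a+cz} \leq A\abs{1+bz} \quad \text{whenever } \abs{z}\leq\rho A. \notag
    \end{align}
    Exchanging the roles of $u$ and $v$ gives $\abs{b+cz}\leq B\abs{1+az}$ whenever $\abs{z}\leq\rho B$.

    The hypotheses of Lemma~\ref{lemma:Edge} now hold. Since $w_G(\sigma)=w_H(\sigma)(1+x_e\sigma_u\sigma_v)$, we conclude that $\W(G)=\W(H)(1+x_ec)\neq0$ and
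    \begin{align}
        \abs{\avg{\sigma_v}_G} = \left|\frac{a+x_eb}{1+x_ec}\right| \leq \frac{A+\rho B}{1-\rho AB} \leq \frac{A+\tan\alpha_{uv}}{1-A\tan\alpha_{uv}} = \tan\gamma_v, \notag
    \end{align}
    which closes the induction.
\end{proof}

\section{Proof of Lemma~\ref*{lemma:Interpolation}}
\label{section:ProofInterpolation}

The argument is that of Refs.~\cite{barvinok2016combinatorics, patel2017deterministic}, written in terms of edge sets.
\Interpolation*
\begin{proof}
    For $F\subseteq E$, let $P_F(z):=\W((V,F);zx,y)$. By~\eqref{equation:Expansion}, this is a polynomial of degree at most $\abs{F}$ with $P_F(0)=1$. Let $\ell_j(F)$ be the coefficient of $z^j$ in $\log P_F(z)$. The roots $z_k$ of $P_E$ have modulus at least $R$, and $\ell_j(E)=-\frac{1}{j}\sum_kz_k^{-j}$. Hence
    \begin{align}
        \Bigg|\log P_E(1)-\sum_{j=1}^m\ell_j(E)\Bigg| \leq \frac{\abs{E}R^{-m}}{R-1}, \notag
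    \end{align}
    which is at most $\epsilon/2$ for some $m=O(1+\log(\abs{V}/\epsilon))$. It remains to compute $\ell_j(E)$ for $j\leq m$; we then exponentiate the sum to relative accuracy $\epsilon/4$.

    The coefficient $\ell_j(E)$ is a homogeneous polynomial of degree $j$ in the edge activities, and $\ell_j(F)$ is obtained from it by setting $x_e=0$ outside $F$. By inclusion-exclusion, the terms that involve exactly the edges of $F$ sum to
    \begin{align}
        c_j(F) := \sum_{F'\subseteq F}(-1)^{\abs{F\setminus F'}}\ell_j(F'), \notag
    \end{align}
    and $\ell_j(E)=\sum_Fc_j(F)$. We have $c_j(F)=0$ when $\abs{F}>j$. If $F$ is the union of non-empty vertex-disjoint sets $F_1$ and $F_2$, then $P_F=P_{F_1}P_{F_2}$, so no term of $\ell_j(F)$ involves both parts and again $c_j(F)=0$. Only connected sets of at most $m$ edges remain.

    A connected set of $k$ edges is traced out by a walk of length $2k$, so there are at most $\abs{V}\Delta^{2k}$ of them, and they can be listed by listing the walks. For each one, $c_j(F)$ is computed from~\eqref{equation:Expansion} in $2^{O(m)}$ arithmetic operations. All numbers that occur have polynomial size, and the total running time is polynomial.
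\end{proof}

\section{Proof of Theorem~\ref*{theorem:Hardness}}
\label{section:ProofHardness}

All of our reductions start from the following result. Let $\Xi$ be the open set of all $\xi\in\mathbb{C}\setminus(\mathbb{R}\cup\{\pm i\})$ with $\abs{\xi}>1/\sqrt{2}$.
\begin{lemma}[{Galanis, Goldberg, and Herrera-Poyatos~\cite{galanis2022complexity}}]
    \label{lemma:BaseHardness}
    Fix an algebraic $\xi\in\Xi$. On multigraphs of maximum degree at most three, with no field and common edge activity $\xi$, the function $\W$ is \textsc{\#P}-hard to approximate.
\end{lemma}
This is the case $\Delta=3$ of Ref.~\cite[Theorem 3]{galanis2022complexity}, whose edge interaction is $\beta=(1+\xi)/(1-\xi)$. That theorem is stated for the factor $1.01$, and taking disjoint copies extends it to every fixed factor. A loop contributes the factor $1+\xi$, so we may assume that there are none.

\begin{definition}[Realisable field]
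    Let $\mathcal{X},\mathcal{Y}\subseteq\mathbb{C}$. Consider rooted trees $T$ of maximum degree at most $\Delta$, whose root $o$ has degree at most $d$, with algebraic edge activities in $\mathcal{X}$, algebraic vertex activities in $\mathcal{Y}$, and $\W(T)\neq0$. We say that $(\mathcal{X},\mathcal{Y})$ realises $z$ if $z=x'\avg{\sigma_o}_T$ for such a tree and an algebraic $x'\in\mathcal{X}$.
\end{definition}
If we join $o$ to a vertex $v$ by an edge of activity $x'$ and average over the spins of $T$, we obtain the factor $\W(T)(1+z\sigma_v)$. The tree therefore acts as a field of activity $z$ at $v$.

\begin{lemma}
    \label{lemma:FieldsToHardness}
    Suppose that $0\in\mathcal{Y}$, that $\mathcal{X}$ contains an algebraic $x$ with $x^2$ real and $0<\abs{x}<1$, and that $(\mathcal{X},\mathcal{Y})$ realises every algebraic number. Then $\W$ is \textsc{\#P}-hard to approximate on graphs of maximum degree at most $\Delta$ with edge activities in $\mathcal{X}$ and vertex activities in $\mathcal{Y}$.
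\end{lemma}
\begin{proof}
    We shall simulate an edge of activity $\xi=e^{i\pi/4}\in\Xi$. Represent a function $p+q\sigma$ of one spin by the vector $(p,q)^\mathrm{T}$. Averaging over the spin across an edge of activity $x$, and multiplying by a field of activity $z$, act respectively as
    \begin{align}
        D(x) = \begin{pmatrix}1&0\\0&x\end{pmatrix} \quad\text{and}\quad K(z) = \begin{pmatrix}1&z\\z&1\end{pmatrix}. \notag
    \end{align}
    Choose algebraic numbers $z$ and $z'$ with
    \begin{align}
        z^2 = \frac{x^4-\xi}{x^2(1-\xi)} \quad\text{and}\quad z' = -\frac{z(1+x^2)}{x(1+z^2)}. \notag
    \end{align}
    Here $z^2$ is not real, since it is the image of $\xi$ under a M\"obius map with real coefficients. Multiplying the matrices gives
    \begin{align}
        K(z)D(x)K(z')D(x)K(z) = \frac{1-z^2}{1+z^2}\begin{pmatrix}1-x^2z^2&0\\0&x^2-z^2\end{pmatrix}. \notag
    \end{align}
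    Our choice of $z$ gives $x^2(x^2-z^2)=\xi(1-x^2z^2)$. Multiplying by $D(x)$ on both sides therefore produces $\lambda D(\xi)$, where $\lambda=(1-z^2)(1-x^2z^2)/(1+z^2)\neq0$.

    Now take an instance of Lemma~\ref{lemma:BaseHardness}. Replace each edge by a path of four edges of activity $x$, and attach trees realising $z$, $z'$, and $z$ to the three internal vertices. The result is a simple graph of maximum degree at most $\Delta$. The gadget is fixed, and each replacement multiplies $\W$ by the same non-zero algebraic constant, so this is a polynomial-time reduction.
\end{proof}

\Hardness*
\begin{proof}
    The case $s=0$ follows from Proposition~\ref{proposition:ZeroField}, so let $s>0$. Fix a rational $x$ with $r_\Delta(s)<x<\min(r,1)$. Let $\mathcal{X}$ be the closed disc of radius $x$ about the origin, and let $\mathcal{Y}=i[0,s]$. For $0\leq\phi\leq\arctan s$, define
    \begin{align}
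        \gamma_0 := \phi, \qquad \gamma_{n+1} := \phi+d\arctan(x\tan\gamma_n), \notag
    \end{align}
    for as long as $\gamma_n<\pi/2$. Let $T_n$ be the complete $d$-ary tree of depth $n$ with edge activities $x$ and vertex activities $i\tan\phi$. We have $1+i\sigma\tan\gamma=e^{i\gamma\sigma}/\cos\gamma$. By induction, averaging over all spins of $T_n$ other than the root leaves a non-zero multiple of $e^{i\gamma_n\sigma_o}$. Hence, if $\gamma_n<\pi/2$, then $\W(T_n)\neq0$ and the root has magnetisation $i\tan\gamma_n$.

    Take $\phi=\arctan s$ and suppose that $\gamma_n<\pi/2$ for all $n$. The sequence increases to a limit $\gamma\leq\pi/2$. The limit cannot be $\pi/2$, for then the recursion would give $\gamma_{n+1}\to\phi+d\pi/2$. So $\alpha=\arctan(x\tan\gamma)>0$ satisfies $\phi+d\alpha=\gamma<\pi/2$ and $x=\tan\alpha/\tan(\phi+d\alpha)\leq r_\Delta(s)$, a contradiction.

    Let $n$ be the first index with $\gamma_n\geq\pi/2$. As $\phi$ decreases from $\arctan s$ to zero, the earlier terms remain below $\pi/2$ and $\gamma_n$ decreases continuously to zero. We can therefore choose $\phi$, with $\tan\phi$ rational, so that $\gamma_n$ is below $\pi/2$ and as close to it as we wish. The root magnetisation $m$ is then algebraic and arbitrarily large. Given an algebraic $z$, we arrange that $\abs{z/m}\leq x$ and take $x'=z/m$. Thus $(\mathcal{X},\mathcal{Y})$ realises every algebraic number, and Lemma~\ref{lemma:FieldsToHardness} gives the hardness.

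    To obtain a zero, take a single vertex with a non-zero algebraic activity $y\in\mathcal{Y}$ and attach a tree $T$ realising $z=-1/y$. The resulting graph has $\W=\W(T)(1+yz)=0$.
\end{proof}

\section{Proof of Proposition~\ref*{proposition:ZeroField}}
\label{section:ProofZeroField}

In this appendix there is no field and all edges have the same activity. We first need distant spins that stay correlated just above $1/d$. Such long-range order is a known feature of locally tree-like regular graphs~\cite{montanari2012weak}; we give an elementary proof of the form that we use.
\begin{lemma}
    \label{lemma:LongRangeOrder}
    Fix a real edge activity $x_0$ with $1/d<x_0<1$. There is an $\epsilon>0$ such that, for all large $g$, some bipartite graph $H$ of maximum degree at most $\Delta$ has vertices $u$ and $v$ in opposite classes, of degree at most $d$ and at distance at least $g-1$, with $\avg{\sigma_u\sigma_v}_H\geq\epsilon$.
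\end{lemma}
\begin{proof}
    Choose $\epsilon>0$ so that $\lambda:=dx_0(1+\epsilon)^{-\Delta}>1$, and an integer $k$ with $\lambda^k>d$. Erd\H{o}s and Sachs~\cite{erdos1963regulare} proved that there is a $\Delta$-regular graph of girth at least $g$ on $O(d^g)$ vertices. Its bipartite double cover $G=(V,E)$ has the same properties.

    Let $H$ be a spanning subgraph of $G$ and let $e=\{u,v\}\in E$ be an edge missing from $H$. Then $H$, $u$, and $v$ meet every requirement except possibly the last. Suppose that the last fails for all such choices. Then
    \begin{align}
        \W(H+e) = \W(H)\left(1+x_0\avg{\sigma_u\sigma_v}_H\right) \leq (1+\epsilon)\W(H) \label{equation:SmallStep}
    \end{align}
    always holds. Fix a vertex $o$, put $L=kg$, and let $\mathcal{Q}$ be the set of paths of $L$ edges that start at $o$. For $Q\in\mathcal{Q}$, form $G_Q$ by deleting the at most $\Delta(L+1)$ edges that meet a vertex of $Q$. The edge sets $Q\cup F$, where $F\subseteq E(G_Q)$ and $\partial F=\varnothing$, are all distinct, because $Q$ is the component containing $o$. The high-temperature expansion has non-negative terms, so with~\eqref{equation:SmallStep} we get
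    \begin{align}
        \abs{V} \geq \sum_{w\neq o}\avg{\sigma_o\sigma_w}_G = \frac{1}{\W(G)}\sum_{w\neq o}\sum_{\partial F=\{o,w\}}x_0^{\abs{F}} \geq \sum_{Q\in\mathcal{Q}}x_0^L\frac{\W(G_Q)}{\W(G)} \geq \abs{\mathcal{Q}}\,x_0^L(1+\epsilon)^{-\Delta(L+1)}. \notag
    \end{align}

    To bound $\abs{\mathcal{Q}}$, choose uniformly one of the $\Delta d^{L-1}$ non-backtracking walks $v_0=o,v_1,\ldots,v_L$, and put $h=\lfloor(g-1)/2\rfloor$. A coincidence $v_j=v_l$ with $j<l$ requires $l-j\geq g$. In that case the first $l-h$ steps determine $v_j$, and by the girth condition their $d^h$ equally likely continuations lead to distinct vertices $v_l$. The walk thus repeats a vertex with probability at most $(L+1)^2d^{-h}$, which tends to zero as $g$ grows. So $\abs{\mathcal{Q}}\geq d^L/2$ for large $g$, and $\abs{V}\geq\frac{1}{2}(1+\epsilon)^{-\Delta}\lambda^{kg}$. For large $g$ this contradicts $\abs{V}=O(d^g)$.
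\end{proof}

We now apply Montel's theorem, which states that a family of meromorphic functions omitting three fixed values is normal. Its use for producing zeros and hardness gadgets follows Refs.~\cite{peters2020location, bezakova2020inapproximability, galanis2022complexity}.
\ZeroField*
\begin{proof}
    Let $\delta>0$ be small and put $x_0=1/d+\delta$. For each large $g$, take $H_g$, $u$, and $v$ from Lemma~\ref{lemma:LongRangeOrder}, and define the rational function
    \begin{align}
        f_g(x) := x^2\avg{\sigma_u\sigma_v}_{H_g} = x^2\,\frac{\sum_{\partial F=\{u,v\}}x^{\abs{F}}}{\sum_{\partial F=\varnothing}x^{\abs{F}}}, \notag
    \end{align}
    where $F$ ranges over edge sets of $H_g$. Join $u$ and $v$ to new terminals $u'$ and $v'$, respectively. Averaging over the spins of $H_g$ gives $\W(H_g)(1+f_g(x)\sigma_{u'}\sigma_{v'})$, so this gadget simulates an edge of activity $f_g(x)$. Since $H_g$ is bipartite with $u$ and $v$ in opposite classes, $f_g$ is an odd function.

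    Let $U$ be the set of points at distance less than $\delta$ from $[0,x_0]$. Each $f_g$ vanishes to order at least $g$ at the origin, so any locally uniform limit of a subsequence on $U$, in the spherical metric, is identically zero. However, $f_g(x_0)\geq\epsilon x_0^2$. The family is therefore not normal on $U$, and it cannot omit all four roots of $\xi^4=-1$. Fix $g$ and $x_1\in U$ with $f_g(x_1)^4=-1$.

    Replace each edge of a four-cycle by the gadget. The resulting graph has maximum degree at most $\Delta$ and $\W=\W(H_g)^4(1+f_g^4)$, which vanishes at $\pm x_1$. By Theorem~\ref{theorem:Algorithm} we have $\abs{x_1}\geq1/d$, and together with $x_1\in U$ this gives $\abs{x_1-1/d}<2\delta$.

    The value $f_g(x_1)$ lies in the open set $\Xi=-\Xi$. Hence there is an $x_2\in\mathbb{Q}(i)$ with $\abs{x_2-1/d}<2\delta$ such that $f_g(\pm x_2)\in\Xi$ and $\W(H_g)\neq0$ at $\pm x_2$. Replacing every edge of an instance of Lemma~\ref{lemma:BaseHardness} by the gadget proves hardness at both $x_2$ and $-x_2$. As $\delta$ was arbitrarily small, the proposition follows.
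\end{proof}

\section{Proof of Theorem~\ref*{theorem:IQPHardness}}
\label{section:ProofIQP}

We first obtain all small magnetisations and then amplify them at a repelling fixed point, a strategy introduced for the independence polynomial in Ref.~\cite{bezakova2020inapproximability}.
\IQPHardness*
\begin{proof}
    Choose rationals $t\in(1/d,1)$ and $s>0$ with $\arctan t\leq\theta$ and $\arctan s\leq\eta$. Put $x=it$, $\mathcal{X}=\{x\}$, and $\mathcal{Y}=i[-s,s]$. These activities come from allowed gate angles, and $\psi_G=\W(G)\prod_e\cos\omega_e\prod_v\cos\upsilon_v$. By Lemma~\ref{lemma:FieldsToHardness}, it is enough to show that $(\mathcal{X},\mathcal{Y})$ realises every algebraic $z$.

    Averaging over all spins of a rooted tree other than the root leaves a function $p+q\sigma_o$. If $(p,q)\neq(0,0)$, call $q/p\in\mathbb{C}\cup\{\infty\}$ the \emph{ratio} of the tree. When the ratio is finite, we have $\W=p\neq0$, and the ratio is the root magnetisation. We therefore seek a tree of ratio $z/x$.

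    A single edge, with activity $is_1$ at the root and $is_2$ at the leaf, has ratio
    \begin{align}
        \frac{is_1-ts_2}{1-its_1s_2}. \notag
    \end{align}
    As a map from $(s_1,s_2)\in[-s,s]^2$ to $\mathbb{C}$, this has an invertible derivative at the origin. Its image thus contains an open disc $U$ about zero. If $m_0\in U$ is algebraic, then the condition that the ratio equals $m_0$ is a solvable system of polynomial equations and inequalities with real algebraic coefficients. The real algebraic numbers form a real closed field, so $s_1$ and $s_2$ may be taken to be algebraic.

    Joining $d$ copies of a tree to a new root with no field replaces $p+q\sigma_o$ by $(p+xq\sigma_o)^d$, which is again not identically zero. The degree bounds are respected, and the ratio $m$ is replaced by
    \begin{align}
        f(m) := \frac{(1+xm)^d-(1-xm)^d}{(1+xm)^d+(1-xm)^d}. \notag
    \end{align}
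    We have $f(0)=0$ and $\abs{f'(0)}=dt>1$, so the iterates $f^n$ are not a normal family on $U$. By Montel's theorem, the complement $S$ of $\bigcup_{n\geq0}f^n(U)$ in the Riemann sphere has at most two points. It satisfies $f^{-1}(S)\subseteq S$. As $f$ is surjective and $S$ is finite, each point of $S$ has exactly one preimage, and this preimage lies in $S$. Now $f$ is the $d$th power map composed on both sides with M\"obius maps. The only points with a single preimage are $\pm1$, and their preimages are $\pm1/x\notin\{-1,+1\}$. Hence $S$ is empty.

    It follows that $z/x=f^n(m_0)$ for some $n\geq0$ and $m_0\in U$. The number $m_0$ is algebraic, because $f^n$ is a non-constant rational function with algebraic coefficients. Starting from the edge of ratio $m_0$ and applying the construction $n$ times gives the required tree.
\end{proof}

\twocolumngrid

\end{document}
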